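\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tpi}{2\pi i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CG}{\widehat{\mathcal{C}}_G}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Localization]{A short proof of group-valued equivariant localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

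\begin{abstract}
We give a short proof of the Alekseev-Meinrenken-Woodward localization
formula for group-valued equivariant cohomology. The highest weight
coefficient of a cocycle satisfies a first order equation on the
manifold, and two commutators show that this equation is conjugate to
the cocycle condition of Berline-Vergne. The argument uses no Weil
algebras, Clifford algebras or Hardy spaces, and applies to every
compact, connected Lie group.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

This paper contains an elementary proof of the localization theorem of
Alekseev, Meinrenken and Woodward \cite{AMW} for group-valued
equivariant de Rham cohomology.

Let $G$ be a compact, connected Lie group with maximal torus $T$, and
let $M$ be a compact, oriented $G$-manifold. Recall that for
$\xi\in\ft$, the formula of Berline-Vergne \cite{BV} and Atiyah-Bott
\cite{AB} computes the integral of a $T$-invariant form annihilated by
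$$\dd_\xi=\dd-\tpi\,\iota_\xi$$
as a sum over the set $\F(\xi)$ of components of the zero set of
$\xi_M$.

The group-valued theory of Alekseev-Meinrenken \cite{AM1} is based on
the complex $\CG(M)=(\E'(G)\otimes\Om(M))^G$ of invariant forms with
coefficients in distributions on $G$. The integral of a cocycle $\beta$
is an invariant distribution, so it is determined by its values on the
irreducible characters $\chi_\lambda$. The main theorem of \cite{AMW}
(Theorem 5.3 in the arXiv version) states that these values are
\begin{equation}\label{eq:main}
\Big\la\int_M\beta,\chi_\lambda\Big\ra=\dim V_\lambda
\sum_{F\in\F(\lambda+\rho)}\int_F
\frac{i_F^*\big(e^{\frac12\iota(r_M)}\la\beta,\Delta_\lambda\ra\big)}
{\Eul(\nu_F,\tpi(\lambda+\rho))}.
\end{equation}
Here $\Delta_\lambda$ is the matrix coefficient of a highest weight
vector in the representation $V_\lambda$, $\rho$ is the half-sum of
positive roots, and $r_M$ is the bivector field given by the classical
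$r$-matrix.

The point of the theorem is that the form in the numerator is
$\dd_{\lambda+\rho}$-closed on $M$. In \cite{AMW} this is proved by
passing from the Cartan model to the Weil model, whose coefficient
algebra is $\E'(G)\otimes\operatorname{Cl}(\g)$. One constructs
restriction maps from $\E'(G)$ to a Hardy space on $T$ and from
$\operatorname{Cl}(\g)$ to $\operatorname{Cl}(\ft)$, checks that their
product is a chain map, and returns to the Cartan model by the
isomorphism of \cite{AM1}.

Our observation is that none of these auxiliary spaces is needed. The
differential of $\CG(M)$ involves left and right multiplication by root
vectors. In a highest weight coefficient one of the two products
vanishes. Their sum is therefore, up to sign, their difference, and by
invariance this is a Lie derivative on $M$. Thus the single form
$\la\beta,\Delta_\lambda\ra$ satisfies a differential equation of its
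own. Cartan's commutation relations identify the operator in this
equation as a conjugate of $\dd_{\lambda+\rho}$. The proof starts from
the definition of the differential and quotes no result of \cite{AMW}
or \cite{AM1}. It also does without the hypothesis of \cite{AMW} that
$G$ be a product of a simply connected group and a torus.

We know of two later approaches to parts of the theorem.
Alekseev-Meinrenken \cite[Theorem 7.3]{AM2} construct a Harish-Chandra
projection for the Weil algebra $U(\g)\otimes\operatorname{Cl}(\g)$,
which explains the $\rho$-shift conceptually. To deduce
\eqref{eq:main} along these lines one still needs the isomorphism of
Weil and Cartan models, and a formula for the Clifford part of the
projection in terms of $r$. Alekseev-Bursztyn-Meinrenken \cite{ABM} use
pure spinors on $G$ to reduce the Duistermaat-Heckman formula for
group-valued moment maps to Berline-Vergne localization. This concerns
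one particular cocycle, the Liouville form.

We take from \cite{AMW} the expression in the numerator of
\eqref{eq:main}, the plan of applying the classical formula to it, and
the insight that the $r$-matrix accounts for both the shift and the
cubic term of the differential. Commutators of $\dd$ with contraction
by a bivector field go back to Koszul \cite{Ko}, and conjugation by the
exponential of such a contraction is a familiar device in Poisson
geometry \cite{FM,DSV}. What we add is the direct argument of Section
\ref{Sec:Abel}.

The paper has three further sections. Section \ref{Sec:EqCoh} contains
the definitions. In Section \ref{Sec:Abel} we obtain a chain map from
$\CG(M)$ to the complex $(\Om(M)^T,\dd_{\lambda+\rho})$, and in Section
\ref{Sec:Loc} we deduce \eqref{eq:main}.

\section{Equivariant de Rham theory}
\label{Sec:EqCoh}

In this Section we fix notation, following the conventions of
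\cite{AMW}. The Lie algebra $\g$ of $G$ carries an invariant inner
product, written as a dot. We use it to identify $\ft^*$ with $\ft$,
and extend it bilinearly to $\g_\C$.

Forms on a $G$-manifold $M$ are complex-valued. For $\xi\in\g$ let
$\iota_\xi$ and $L_\xi$ be contraction and Lie derivative by the vector
field $\xi_M=\frac{\dd}{\dd t}\big|_{t=0}\exp(-t\xi)^*$, and extend the
notation linearly to $\xi\in\g_\C$. In terms of graded commutators,
\begin{equation}\label{eq:cartan}
[\dd,\iota_\xi]=L_\xi,\qquad
[L_\xi,\iota_\eta]=\iota_{[\xi,\eta]},\qquad
[\iota_\xi,\iota_\eta]=0.
\end{equation}

\subsection{The group-valued Cartan model}
Let $\E'(G)$ be the space of distributions on $G$, with the conjugation
action. For $\xi\in\g$ let $u_\xi^L$ and $u_\xi^R$ be left and right
convolution by $u_\xi=\frac{\dd}{\dd t}\big|_{t=0}\delta_{\exp(t\xi)}$,
again extended linearly to $\g_\C$. The Cartan model is
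$$\CG(M)=(\E'(G)\otimes\Om(M))^G.$$
The tensor product may be completed, so that an element $\beta$ is an
equivariant, continuous linear map
$C^\infty(G)\to\Om(M)$, $\phi\mapsto\la\beta,\phi\ra$. Invariance of
$\beta$ means that
\begin{equation}\label{eq:inv}
L_\xi\beta=(u_\xi^R-u_\xi^L)\beta\qquad(\xi\in\g_\C).
\end{equation}

Let $e_a$ and $e^a$ be dual bases of $\g_\C$. Write $u_a,L_a$ for
$u_{e_a},L_{e_a}$, and $\iota^a$ for $\iota_{e^a}$. The constants
$f_{abc}=[e_a,e_b]\cdot e_c$ are totally skew, and
$[e_a,e_b]=f_{abc}\,e^c$. Here and in operator formulas below,
repeated Latin indices are summed. The differential is
\begin{equation}\label{eq:dG}
\dd_G=\dd-\hh(u_a^L+u_a^R)\,\iota^a
+\tfrac{1}{24}f_{abc}\,\iota^a\iota^b\iota^c .
\end{equation}
This expression is independent of the basis. For an orthonormal basis
it is the formula used in \cite{AMW}.

\subsection{Roots and weights}
Fix a system of positive roots $\alpha>0$, with half-sum $\rho$. Choose
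root vectors $e_\alpha$ and $e_{-\alpha}=\overline{e_\alpha}$ such that
$e_\alpha\cdot e_{-\alpha}=1$ and
$[\xi,e_\alpha]=\tpi\la\alpha,\xi\ra e_\alpha$ for $\xi\in\ft$. Then
$[e_\alpha,e_{-\alpha}]=\tpi\alpha$, and hence
\begin{equation}\label{eq:rho}
\hh\sum_{\alpha>0}[e_\alpha,e_{-\alpha}]=\tpi\rho .
\end{equation}
From now on the basis $e_a$ consists of the $e_{\pm\alpha}$ and an
orthonormal basis of $\ft$. Passing to the dual basis exchanges
$e_\alpha$ with $e_{-\alpha}$ and fixes the other vectors. Let
$\eps_a\in\{1,-1,0\}$ be the sign of the weight of $e_a$. In sums,
$\eps_a$ is just a coefficient attached to the index $a$.

The classical $r$-matrix is $r=\sum_{\alpha>0}e_\alpha\wedge
e_{-\alpha}$. We abbreviate
$$P=\hh\iota(r_M)=\hh\sum_{\alpha>0}\iota_{e_\alpha}\iota_{e_{-\alpha}}.$$
This operator lowers the form degree by two, so it is nilpotent. It
commutes with all contractions, and also with the action of $T$, since
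each summand has weight zero.

For a dominant weight $\lambda$, let $\tau$ denote the irreducible
unitary representation of $G$ on $V_\lambda$, and also the induced
representation of $\g_\C$. Its character is $\chi_\lambda=\tr\tau$. The
Hermitian product $(\cdot,\cdot)$ is linear in the second argument.
Choose a highest weight vector $v$ of length one and put
$$\Delta_\lambda(g)=(v,\tau(g)v).$$

\section{Abelianization}
\label{Sec:Abel}

In this Section we show that
$\beta\mapsto e^P\la\beta,\Delta_\lambda\ra$ is a chain map. The link
between the two differentials is the following operator on $\Om(M)$:
$$D=\dd+\hh\eps_a\,\iota^aL_a
+\tfrac{1}{24}f_{abc}\,\iota^a\iota^b\iota^c .$$
There are two steps.
\begin{enumerate}
\item Pairing with $\Delta_\lambda$ turns $\dd_G$ into
$D-\tpi\,\iota_\lambda$.
\item Conjugation by $e^P$ turns $\dd$ into $D+\tpi\,\iota_\rho$.
\end{enumerate}

\subsection{The highest weight coefficient}
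Given $\beta\in\CG(M)$, put
$$B=\la\beta,\tau\ra\in\End(V_\lambda)\otimes\Om(M),\qquad
\beta_\lambda=\la\beta,\Delta_\lambda\ra=(v,Bv).$$
Since $\tau$ is a representation, pairing with $\tau$ takes
$u_\xi^L\beta$ to $\tau(\xi)B$ and $u_\xi^R\beta$ to $B\tau(\xi)$. In
particular \eqref{eq:inv} gives
\begin{equation}\label{eq:invB}
L_\xi B=B\tau(\xi)-\tau(\xi)B .
\end{equation}

\begin{lemma}\label{lem:coefficient}
The form $\beta_\lambda$ is $T$-invariant, and
$$\la\dd_G\beta,\Delta_\lambda\ra=(D-\tpi\,\iota_\lambda)\beta_\lambda .$$
\end{lemma}

\begin{proof}
Consider the two forms $x_a=(v,\tau(e_a)Bv)$ and $y_a=(v,B\tau(e_a)v)$.
By \eqref{eq:invB} we have $y_a-x_a=L_a\beta_\lambda$.

If $\eps_a=1$ then $y_a=0$, because $v$ is a highest weight vector. If
$\eps_a=-1$ then $x_a=0$, because
$\tau(e_{-\alpha})^*=-\tau(e_\alpha)$. So for each root vector $e_a$,
$$x_a+y_a=-\eps_aL_a\beta_\lambda\qquad\text{(no summation)}.$$
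If $e_a\in\ft$ then $x_a=y_a=\tpi\la\lambda,e_a\ra\beta_\lambda$, which
shows in particular that $\beta_\lambda$ is $T$-invariant. Pairing the
middle term of \eqref{eq:dG} with $\Delta_\lambda$ therefore gives
$$-\hh\,\iota^a(x_a+y_a)
=\big(\hh\eps_a\,\iota^aL_a-\tpi\,\iota_\lambda\big)\beta_\lambda .$$
The other two terms of \eqref{eq:dG} act only on $\Om(M)$, and commute
with the pairing.
\end{proof}

\subsection{The twist}

\begin{lemma}\label{lem:twist}
On $\Om(M)$ one has $e^{-P}\,\dd\,e^{P}=D+\tpi\,\iota_\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:cartan} and \eqref{eq:rho},
\begin{align*}
[\dd,P]&=\hh\sum_{\alpha>0}\big(L_{e_\alpha}\iota_{e_{-\alpha}}
-\iota_{e_\alpha}L_{e_{-\alpha}}\big)
=\tpi\,\iota_\rho+\hh\eps_a\,\iota^aL_a,\\
[L_a,P]&=\hh\sum_{\alpha>0}\big(\iota_{[e_a,e_\alpha]}\iota_{e_{-\alpha}}
+\iota_{e_\alpha}\iota_{[e_a,e_{-\alpha}]}\big)
=-\hh\eps_bf_{abc}\,\iota^b\iota^c .
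\end{align*}
Since $P$ commutes with contractions, it follows that
$$[[\dd,P],P]=-\tfrac14\,\eps_a\eps_bf_{abc}\,\iota^a\iota^b\iota^c ,$$
and that the next commutator with $P$ is zero.

Each term $f_{abc}\iota^a\iota^b\iota^c$ is unchanged by cyclic
permutations of $a,b,c$. We may therefore replace $\eps_a\eps_b$ by
$\frac13(\eps_a\eps_b+\eps_b\eps_c+\eps_c\eps_a)$. If $f_{abc}\neq0$,
the weights of $e_a,e_b,e_c$ add up to zero and are not all zero. The
three signs are then $1,-1,\eps$ in some order, and so
\begin{equation}\label{eq:signs}
\eps_a\eps_b+\eps_b\eps_c+\eps_c\eps_a=-1+\eps-\eps=-1 .
\end{equation}
Thus $[[\dd,P],P]=\frac1{12}f_{abc}\iota^a\iota^b\iota^c$, and
$$e^{-P}\,\dd\,e^{P}=\dd+[\dd,P]+\hh[[\dd,P],P]=D+\tpi\,\iota_\rho .
\qedhere$$
\end{proof}

\begin{remark}
The identity \eqref{eq:signs} is the elementary fact behind the
modified Yang-Baxter equation for $r$ (cf.\ \cite{STS}). It is all that
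we need of that equation.
\end{remark}

\subsection{The chain map}

\begin{theorem}\label{th:chain}
For every dominant weight $\lambda$, the map
$$\J_\lambda:\ \CG(M)\to\Om(M)^T,\qquad
\beta\mapsto e^{\frac12\iota(r_M)}\la\beta,\Delta_\lambda\ra$$
satisfies $\dd_{\lambda+\rho}\circ\J_\lambda=\J_\lambda\circ\dd_G$.
\end{theorem}

\begin{proof}
The form $e^P\beta_\lambda$ is $T$-invariant because $\beta_\lambda$
is. By Lemmas \ref{lem:twist} and \ref{lem:coefficient},
$$(\dd-\tpi\,\iota_{\lambda+\rho})\,e^P\beta_\lambda
=e^P(D-\tpi\,\iota_\lambda)\beta_\lambda
=e^P\la\dd_G\beta,\Delta_\lambda\ra .\qedhere$$
\end{proof}

\begin{example}
Let $\omega$ be an invariant closed $2$-form on $M$ with equivariant
moment map $\Phi:M\to\g^*$, so that $\iota_\xi\omega=\dd\la\Phi,\xi\ra$.
Then $\beta=\delta_e\otimes\omega+u_a\otimes\la\Phi,e^a\ra$ is a
cocycle, with $\beta_\lambda=\omega+\tpi\la\Phi,\lambda\ra$. Since
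$\iota_\xi\iota_\eta\omega=\la\Phi,[\xi,\eta]\ra$, Equation
\eqref{eq:rho} gives $P\omega=\tpi\la\Phi,\rho\ra$. Hence
$\J_\lambda(\beta)=\omega+\tpi\la\Phi,\lambda+\rho\ra$, the usual
$\dd_{\lambda+\rho}$-closed extension of $\omega$.
\end{example}

\section{Localization formulas}
\label{Sec:Loc}

In this Section $M$ is compact and oriented.

\subsection{The classical formula}
Let $\xi\in\ft$. Each $F\in\F(\xi)$ is a compact $T$-invariant
submanifold, with inclusion $i_F$ and normal bundle $p:\nu_F\to F$. The
element $\xi$ acts on the fibers of $\nu_F$ by an invertible skew
endomorphism. Hence $\nu_F$ is orientable and of even rank. We orient
$F$ and $\nu_F$ compatibly with $M$, and choose an invariant metric and
connection on $\nu_F$.

The construction of Mathai-Quillen \cite{MQ} (see also \cite{GS}) gives
an equivariant Thom form on $\nu_F$. It is equivariantly closed and
compactly supported, has fiber integral $1$, and restricts on $F$ to
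the equivariant Euler form. Evaluating at $\tpi\xi$, we obtain an even,
$T$-invariant, $\dd_\xi$-closed form $\Th$ with
$i_F^*\Th=\Eul(\nu_F,\tpi\xi)$. The latter form is invertible, as its
degree zero part is a non-zero multiple of the Pfaffian of $\xi$.

We need the Berline-Vergne formula for a single value of $\xi$. Since
it is often stated only for forms depending on $\xi$, we include the
standard argument, as found in \cite{GS} and \cite[Section 5.1]{AMW}.

\begin{theorem}[Berline-Vergne, Atiyah-Bott]\label{th:BV}
If $\gamma\in\Om(M)^T$ and $\dd_\xi\gamma=0$, then
$$\int_M\gamma=\sum_{F\in\F(\xi)}\int_F
\frac{i_F^*\gamma}{\Eul(\nu_F,\tpi\xi)} .$$
\end{theorem}

\begin{proof}
All choices below are $T$-invariant. By Stokes' theorem, $\dd_\xi$ of a
compactly supported form has integral zero.

Let $\psi$ be the $1$-form dual to $\xi_M$ for some metric. Away from
the zeroes of $\xi_M$, the form $\kappa=\psi/\dd_\xi\psi$ is defined
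and satisfies $\dd_\xi\kappa=1$. Take a function $h$ which vanishes
near these zeroes and equals $1$ outside a small neighborhood of them.
Subtracting $\dd_\xi(h\kappa\gamma)$ from $\gamma$ changes neither side
of the formula, and moves the support into a union of disjoint tubular
neighborhoods. It remains to treat a compactly supported cocycle
$\gamma$ on one $\nu_F$.

The radial homotopy operator on $\nu_F$ anticommutes with $\iota_\xi$,
so any $\dd_\xi$-cocycle $\sigma$ on $\nu_F$ is cohomologous to
$p^*i_F^*\sigma$. Apply this first to $\Th$ and then to
$\sigma=\gamma/p^*i_F^*\Th$. As both have compact support,
$$\int_{\nu_F}\gamma=\int_{\nu_F}\sigma\ p^*i_F^*\Th
=\int_{\nu_F}\sigma\,\Th
=\int_{\nu_F}(p^*i_F^*\sigma)\,\Th=\int_Fi_F^*\sigma .\qedhere$$
\end{proof}

\subsection{The group-valued formula}

\begin{theorem}[Alekseev-Meinrenken-Woodward]\label{th:main}
Let $G$ be a compact, connected Lie group, $M$ a compact, oriented
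$G$-manifold, and $\beta\in\CG(M)$ a cocycle. Then for every dominant
weight $\lambda$,
$$\Big\la\int_M\beta,\chi_\lambda\Big\ra=\dim V_\lambda
\sum_{F\in\F(\lambda+\rho)}\int_F
\frac{i_F^*\big(e^{\frac12\iota(r_M)}\la\beta,\Delta_\lambda\ra\big)}
{\Eul(\nu_F,\tpi(\lambda+\rho))}.$$
\end{theorem}

\begin{proof}
Lie derivatives integrate to zero, so by \eqref{eq:invB} the
endomorphism $\int_MB$ commutes with $\tau(\g)$. By Schur's lemma it is
a scalar, namely $(v,(\int_MB)v)=\int_M\beta_\lambda$. Taking the trace,
$$\Big\la\int_M\beta,\chi_\lambda\Big\ra
=\dim V_\lambda\int_M\beta_\lambda
=\dim V_\lambda\int_M\J_\lambda(\beta),$$
where the second equality holds because $e^P$ does not alter the top
degree part of a form. By Theorem \ref{th:chain} the form
$\J_\lambda(\beta)$ is $T$-invariant and $\dd_{\lambda+\rho}$-closed.
Now apply Theorem \ref{th:BV} with $\xi=\lambda+\rho$.
\end{proof}

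\begin{remark}
In \cite{AMW} the forms $\J_\lambda(\beta)$ are assembled into a
distribution on $T$, with Fourier coefficients indexed by
$\lambda+\rho$. This requires growth estimates in $\lambda$, and it
requires $\rho$ to be a weight. Here $\lambda$ is fixed throughout, and
$\rho$ enters only as an element of $\ft$. The restriction map of
\cite{AMW} is also used there to study products and the quantization
map. Those results play no part in Theorem \ref{th:main}, and we do not
reprove them.
\end{remark}

\end{document}
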